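\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bracket}[1]{{\langle {#1} \rangle}}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\s{\sigma}
\def\e{\varepsilon}

\begin{document}
\title[Order and index on Enriques surfaces]{An inequality for bi-canonical representations of finite automorphisms of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ohashi's theorem that the pairs (order, index) of finite
non-semi-symplectic automorphisms of complex Enriques surfaces are exactly
$(4,2)$, $(8,4)$ and $(8,2)$. It rests on one inequality, obtained by keeping a single
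orbit in the holomorphic Lefschetz formula. No classification of symplectic
automorphisms of $K3$ surfaces is used. The same inequality gives the bound $6$ of
Mukai and Ohashi for semi-symplectic automorphisms. All three pairs are realized on
one explicit surface.
\end{abstract}

\maketitle

\section{Introduction}

Let $\s$ be an automorphism of finite order of an Enriques surface $S$. It multiplies
the line $H^0(\mathcal{O}_S(2K_S))$ by a root of unity, whose order $I=I(\s)$ is the
{\em index} of $\s$. One calls $\s$ {\em semi-symplectic} when $I=1$ and
{\em non-semi-symplectic} when $I>1$.

The possible orders and indices were determined by Ohashi \cite{ohashi}. His proof
starts from two results of Mukai and Ohashi \cite{MO}: automorphisms of order $2$ or of
odd order are semi-symplectic, and semi-symplectic ones have order at most $6$. It then
treats $I=2,4,8$ in turn, using the numbers of symplectic fixed points in orders $6$,
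$4$ and $2$. Behind this bound and these numbers lies Nikulin's classification
\cite{nikulin} of finite symplectic automorphisms of $K3$ surfaces. More recently,
Brandhorst and Hofmann \cite{BH} determined all finite groups acting on Enriques
surfaces, by means of the Torelli theorem and a computer-aided enumeration of lattice
isometries.

In this paper we derive Ohashi's classification directly from the holomorphic Lefschetz
formula for isolated fixed points, using none of the results above. We begin with a
surface on which all cases occur. Put $i=\sqrt{-1}$ and $\zeta=e^{2\pi i/8}$, and let
$Y,Z$ be affine coordinates on the two factors of $\P^1\times\P^1$.

\begin{exa}\label{example}
Let $X$ be the double cover of $\P^1\times \P^1$ with equation
\[W^2=Y^4Z^4+Y^4+Z^4-1,\]
and let $S$ be its quotient by $\e\colon (W,Y,Z)\mapsto(-W,-Y,-Z)$. Then $S$ is an
Enriques surface, and the maps
\[\varphi_1\colon (W,Y,Z)\mapsto (W,\,Z,\,iY),\qquad
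\varphi_2\colon (W,Y,Z)\mapsto \left(\frac{iW}{Z^2},\,\frac1Z,\,\zeta Y\right)\]
induce automorphisms $\s_1,\s_2$ of $S$. Both have order $8$, and their indices are $2$
and $4$ respectively. Consequently $\s_2^2$ has order $4$ and index $2$.
\end{exa}

Up to rescaling the coordinates, this surface is a common member of the families in
\cite[Examples 1.2 and 1.3]{ohashi}. The theorem to be proved is the following.

\begin{thm}[{\cite[Theorem 1.4]{ohashi}}]\label{main}
There exists an Enriques surface with a non-semi-symplectic automorphism of finite order
$n$ and index $I$ if and only if
\[(n,I)=(4,2),\ (8,4)\ \text{ or }\ (8,2).\]
\end{thm}

We read it off from the next statement, which covers all finite automorphisms.

\begin{prop}\label{key}
Let $\s$ be an automorphism of an Enriques surface, of finite order $n$ and index $I$,
and put $m=n/I$.
\begin{enumerate}
\item The index $I$ is a power of $2$.
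\item If $I>1$, then $m$ is even.
\item If $m>1$, then
\begin{equation}\label{ineq}
I\leq 4\sin^2\frac{\pi}{m}.
\end{equation}
\end{enumerate}
\end{prop}

Parts (1) and (2) are known from \cite{MO} and \cite[Section 3]{ohashi}. We prove them
by the familiar device of comparing the freeness of the covering involution with the
Lefschetz formula. The simplification comes from (3), which has two precedents. Mukai
\cite[Section 1]{mukai} used the holomorphic Lefschetz formula to count the fixed points
of a symplectic automorphism, and Ohashi let $\s$ permute the symplectic fixed points of
one of its powers. Our observation is that these points need not be counted. Every term
of the formula is positive, and the terms from one orbit already give \eqref{ineq}. This
replaces both Nikulin's classification and the case analysis on $I$.

For $I=1$, the inequality yields the bound $n\leq 6$ of \cite{MO}, which was an input to
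the original proof. Hence we also recover the list of all orders.

\begin{cor}[{\cite[Corollary 1.8]{ohashi}}]\label{orders}
The finite orders of automorphisms of Enriques surfaces are exactly $1,2,3,4,5,6$ and $8$.
\end{cor}

Section \ref{model} verifies Example \ref{example}. Section \ref{classification}
contains the proofs of Proposition \ref{key}, Theorem \ref{main} and Corollary
\ref{orders}. The further results of \cite{ohashi} on families of automorphisms are not
discussed here.\\

\noindent {\bf Notation and Conventions:}
The ground field is $\C$, and $\mu_k$ is the group of $k$-th roots of unity. We view an
Enriques surface as a quotient $S=X/\e$ of a $K3$ surface $X$, its universal cover, by a
fixed-point-free involution $\e$; see \cite{BHPV}. Each automorphism of $S$ has two
lifts to $X$, and they commute with $\e$.

We fix a nowhere vanishing holomorphic $2$-form $\omega$ on $X$ and define the character
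$\lambda$ of $\mathrm{Aut}(X)$ by $g^*\omega=\lambda(g)\omega$. An automorphism $g$ is
{\em symplectic} if $\lambda(g)=1$. We have $\lambda(\e)=-1$, and $\omega^{\otimes 2}$
descends to a generator of $H^0(\mathcal{O}_S(2K_S))$. Thus, if $\varphi$ is a lift of
$\s$, then $I(\s)$ is the order of $\lambda(\varphi)^2$. The fixed point set of $g$ is
written $X^g$.

\section{On a Horikawa model}\label{model}

Example \ref{example} is an instance of Horikawa's construction \cite{horikawa}. Put
\[f(Y,Z)=Y^4Z^4+Y^4+Z^4-1.\]
The curve $B=\{f=0\}\subset\P^1\times\P^1$ is the pullback of the curve
$(u+1)(v+1)=2$ under the map $(u,v)=(Y^4,Z^4)$, which is branched only along the four
lines $u=0,\infty$ and $v=0,\infty$. The latter curve is the graph of an automorphism of
$\P^1$, so it is smooth and transversal to these lines. It also avoids the four corners
$\{0,\infty\}^2$. Hence $B$ is a smooth curve of bidegree $(4,4)$ avoiding the corners,
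and $X$ is a $K3$ surface with $\omega=dY\wedge dZ/W$.

A fixed point of $\e$ would lie over a corner. There the fiber coordinate is one of
$W$, $W/Y^2$, $W/Z^2$, $W/(Y^2Z^2)$. It is nonzero and is negated by $\e$. So $\e$ has no
fixed points and $S$ is an Enriques surface.

The identities $f(Z,iY)=f(Y,Z)$ and $Z^4f(1/Z,\zeta Y)=-f(Y,Z)$ show that $\varphi_1$
and $\varphi_2$ are automorphisms of $X$. They commute with $\e$, so they descend to $S$.
Substitution gives the following values of their powers at $(W,Y,Z)$, and of $\lambda$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c||c|c|c}
\varphi & \varphi^2 & \varphi^4 & \lambda(\varphi)\\ \hline
\varphi_1 & (W,\ iY,\ iZ) & (W,-Y,-Z) & -i\\
\varphi_2 & \bigl(iW/(Y^2Z^2),\ 1/(\zeta Y),\ \zeta/Z\bigr) & (-W,Y,Z) & \zeta^{-1}
\end{array}
\]
In both rows $\varphi^4$ is an involution different from $\e$, so $\s_1$ and $\s_2$ have
order $8$. Since $\lambda(\varphi_1)^2=-1$ and $\lambda(\varphi_2)^2=-i$, their indices
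are $2$ and $4$.

\section{Classification}\label{classification}

We use two classical facts on an automorphism $g$ of finite order of a $K3$ surface $X$.
First, $g$ is linear in suitable local coordinates at any fixed point $P$ \cite{cartan}.
In particular, the differential $(dg)_P$ has the same order as $g$. Second, if $X^g$ is
finite, possibly empty, then the holomorphic Lefschetz formula \cite[Section 4]{AB} reads
\begin{equation}\label{lefschetz}
1+\overline{\lambda(g)}=\sum_{P\in X^g}\frac{1}{\det(1-(dg)_P)}.
\end{equation}
Only the following two special cases are needed.

\begin{lem}\label{basic}
Let $S=X/\e$ be an Enriques surface.
\begin{enumerate}
\item If some power of $g\in\mathrm{Aut}(X)$ equals $\e$, then $\lambda(g)=-1$.
\item Let $h\in\mathrm{Aut}(X)$ be symplectic of finite order $m>1$. At each $P\in X^h$,
the eigenvalues of $(dh)_P$ are primitive $m$-th roots of unity $\alpha_P^{\pm1}$. The
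set $X^h$ is finite and
\begin{equation}\label{positive}
\sum_{P\in X^h}\frac{1}{|1-\alpha_P|^2}=2.
\end{equation}
In particular, $X^h$ is not empty.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $X^g\subset X^{\e}=\emptyset$, so the right side of \eqref{lefschetz} is zero.

(2) The differential $(dh)_P$ has order $m$, and has determinant $1$ because it preserves
$\omega_P$. This gives the eigenvalues. Neither of them is $1$, so the fixed points are
isolated and \eqref{lefschetz} applies, with
$\det(1-(dh)_P)=(1-\alpha_P)(1-\overline{\alpha}_P)$.
\end{proof}

\noindent {\bf Proof of Proposition \ref{key}.}
Let $\varphi$ be a lift of $\s$ to $X$. The lifts of the powers of $\s$ form the abelian
group $G=\bracket{\varphi,\e}$ of order $2n$. The group $\lambda(G)$ contains $-1$ and is
mapped onto $\mu_I$ by squaring, so $\lambda(G)=\mu_{2I}$. We obtain an exact sequence
\[1\longrightarrow H\longrightarrow G\overset{\lambda}{\longrightarrow}\mu_{2I}\longrightarrow 1\]
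with $|H|=m$. Since $\e\notin H$, the group $H$ embeds into $\bracket{\s}$ and is cyclic.
Let $G_2$ be the $2$-Sylow subgroup of $G$.\\

\noindent {\bf Step 1: The index is a power of $2$.}
If $g\in G$ has odd order $k$, then $(g\e)^k=\e$. Lemma \ref{basic} (1) gives
$\lambda(g\e)=-1$, that is, $\lambda(g)=1$. Therefore $\mu_{2I}=\lambda(G_2)$ is a
$2$-group.\\

\noindent {\bf Step 2: The parity of $m$.}
If $m$ is odd, then $G_2\cap H$ is trivial and $\lambda\colon G_2\to\mu_{2I}$ is an
isomorphism. So $G_2$ is cyclic, and $\e$ is a power of a generator $g$. By Lemma
\ref{basic} (1), the generator $\lambda(g)$ of $\mu_{2I}$ equals $-1$. Hence $I=1$.\\

\noindent {\bf Step 3: The inequality.}
Let $m>1$. By Lemma \ref{basic} (2), the cyclic group $H$ fixes a point $P$, and we may
choose its generator $h$ so that $(dh)_P$ has eigenvalues $e^{\pm2\pi i/m}$.

The stabilizer $G_P$ contains $H$ but not $\e$. It is therefore disjoint from the coset
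$\e H$, which means $-1\notin\lambda(G_P)$. By Step 1, every non-trivial subgroup of
$\mu_{2I}$ contains $-1$. Thus $G_P=H$, and the $G$-orbit of $P$ has $2I$ points.

Since $G$ is abelian, $h$ fixes each of these points and has the same eigenvalues there
as at $P$. Discarding all other terms of \eqref{positive}, we get
\[2\ \geq\ \frac{2I}{|1-e^{2\pi i/m}|^2}\ =\ \frac{2I}{4\sin^2(\pi/m)},\]
which is \eqref{ineq}.\qed\\

\noindent {\bf Proof of Theorem \ref{main}.}
Suppose $I>1$. By Proposition \ref{key}, $m$ is even, $I$ is a power of $2$, and
$2\leq I\leq 4\sin^2(\pi/m)$. The upper bound is $4$ for $m=2$, is $2$ for $m=4$, and is
less than $2$ for $m>4$. Hence $(m,I)=(2,2)$, $(2,4)$ or $(4,2)$, that is,
$(n,I)=(4,2)$, $(8,4)$ or $(8,2)$. These pairs are realized by $\s_2^2$, $\s_2$ and
$\s_1$ of Example \ref{example}.\qed\\

\noindent {\bf Proof of Corollary \ref{orders}.}
If $I>1$, then $n=4$ or $8$ by Theorem \ref{main}. If $I=1$ and $n>1$, then \eqref{ineq}
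says $\sin(\pi/n)\geq 1/2$, so $n\leq 6$. Conversely, order $8$ occurs in Example
\ref{example}. The orders $1,\dots,6$ occur in the symmetric group $\mathfrak{S}_5$,
which acts faithfully on Kondo's Enriques surface of type VII \cite{kondo}; explicit
equations are given in \cite[Section 1]{MO}.\qed

\begin{rem}
Equality holds in \eqref{ineq} for $(n,I)=(6,1)$, $(8,2)$ and $(8,4)$. In these cases
nothing was discarded in Step 3, so $X^h$ is a single $G$-orbit, of $2$, $4$ and $8$
points respectively. These are Nikulin's numbers of fixed points for symplectic
automorphisms of orders $6$, $4$ and $2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott,
A Lefschetz fixed point formula for elliptic complexes: II. Applications,
Ann. of Math. (2) {\bf 88} (1968), 451--491.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven,
{\em Compact complex surfaces}, 2nd ed., Springer, 2004.

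\bibitem{BH} S. Brandhorst and T. Hofmann,
Finite subgroups of automorphisms of K3 surfaces, arXiv:2112.07715.

\bibitem{cartan} H. Cartan,
Quotient d'un espace analytique par un groupe d'automorphismes,
in {\em Algebraic geometry and topology}, Princeton Univ. Press, 1957, 90--102.

\bibitem{horikawa} E. Horikawa,
On the periods of Enriques surfaces. I, Math. Ann. {\bf 234} (1978), 73--88.

\bibitem{kondo} S. Kondo,
Enriques surfaces with finite automorphism groups,
Japan. J. Math. {\bf 12} (1986), 191--282.

\bibitem{mukai} S. Mukai,
Finite groups of automorphisms of K3 surfaces and the Mathieu group,
Invent. Math. {\bf 94} (1988), 183--221.

\bibitem{MO} S. Mukai and H. Ohashi,
Finite groups of automorphisms of Enriques surfaces and the Mathieu group $M_{12}$,
arXiv:1410.7535.

\bibitem{nikulin} V. V. Nikulin,
Finite automorphism groups of K\"ahler K3 surfaces,
Trans. Moscow Math. Soc. {\bf 38} (1980), 71--135.

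\bibitem{ohashi} H. Ohashi,
Bi-canonical representations of finite automorphisms acting on Enriques surfaces,
arXiv:1504.00728.

\end{thebibliography}

\end{document}
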